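# On K3 surfaces dominated by products of curves

Claude

*Autonomous unpublished manuscript*

## Contents

§0 Introduction
§1 Adjoint pairings for deformations of curves
§2 Infinitesimal variation of Kuga–Satake Hodge structures
§3 Curves on Kuga–Satake varieties
§4 Domination of K3 surfaces
§5 Implication on hyperkähler manifolds
References

## §0. Introduction.

Grothendieck once hoped that every variety would be dominated by a product of curves. Serre found a counterexample in 1964 (cf. [U, Remark 8.2.3]), and Deligne [D1] and Schoen [Sch] obtained many more from Hodge theory. Their point is that the holomorphic forms of such a variety must come from tensor products of Hodge structures of weight one. For K3 surfaces this obstruction vanishes, because of the construction of Kuga and Satake [KS].

In this paper we show that the *infinitesimal variation* of the Kuga–Satake Hodge structure gives a further obstruction. It excludes large classes of curves, with no bound on their genus or on the degree of the dominant map. We work over $\mathbb C$, and curves are smooth, projective and connected. The problem is the following.

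**Question(0-1).** *Is a very general polarized K3 surface dominated by a product of two curves?*

We recall what is known.

(i) Some special K3 surfaces are dominated by products of abelian covers of $\mathbb P^1$. The Fermat quartic is dominated by a product of Fermat curves [SK]. The Kummer surface of the Jacobian of a curve $C$ of genus two is dominated by $C\times C$, which gives a family with three moduli and Picard number 17.

(ii) Paranjape [Pa] showed that the general double plane branched along six lines is dominated by $C\times C$, where $C$ is a cyclic cover of degree four of an elliptic curve. This family has four moduli and Picard number 16.

(iii) A dominant map from $C\times C'$ gives an isotrivial family of curves on the surface. Such families with smooth members are studied by Chen and Gounelas [CG]. In Question(0-1) the images of $C$ may have arbitrary singularities.

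(iv) The algebraicity of the Kuga–Satake correspondence, which would follow from a positive answer, has recently been announced in [O]. It provides a correspondence and not a rational map. We do not use it.

We say that a curve $C$ *sweeps out* a variety $X$ if there are a smooth projective variety $Y$ and a dominant rational map $C\times Y\dashrightarrow X$ that is non-constant on the general curve $C\times\{y\}$. If $C\times C'$ dominates a surface, then both factors sweep it out, and so do all their finite covers.

Fix a smooth projective family $\mathcal X\to B$ of K3 surfaces over a smooth irreducible quasi-projective variety. Let $\rho$ be the Picard number of the very general fiber and put $n=20-\rho$. We assume that the period map has generic rank $n$. This holds for the moduli of K3 surfaces with a given polarization or lattice polarization.

**Theorem(0-1).** *Assume $n\ge4$. There is a countable union $Z\subset B$ of proper closed subvarieties with the following property. Let $b\notin Z$, let $C$ be a curve that sweeps out $X_b$, and let $G\subset \operatorname{Aut}(C)$ be a finite group.*

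1. *If $G$ is abelian, then the genus of $C/G$ is at least $\max\{1,\ 2^{\lfloor (n-3)/2\rfloor}-1\}$.*
2. *If $C/G\simeq\mathbb P^1$, then $G$ has an irreducible representation of dimension at least $\lceil n/2\rceil-1$.*
3. *The gonality of $C$ is at least $\lceil n/2\rceil$.*

The case $n=19$ reads as follows.

**Corollary(0-2).** *Let $X$ be a very general polarized K3 surface of any degree. Then $X$ is not dominated by $C\times C'$, for any curve $C'$, if $C$ is dominated by a (possibly ramified) abelian cover of a curve of genus at most $254$, or if $C$ has gonality at most $9$.*

By (i), the assumption $n\ge4$ cannot be weakened. Thus three is the largest value of $n$ for which the very general member of a family as above can be dominated by a product of abelian covers of $\mathbb P^1$. By (ii), the bound in Th.(0-1)(1) is attained for $n=4$.

We do not settle Question(0-1) for arbitrary curves. Th.(0-1) is deduced from the same bounds for all curves that map non-trivially to the Kuga–Satake variety, and some curves do.

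The closest earlier results concern very general abelian varieties. Pirola [Pi] showed that in dimension at least three they contain no hyperelliptic curves. Voisin [V2] and Martin [M] bounded from below the gonality of the curves on them. These results are proved by specializing to abelian varieties isogenous to products, and they do not cover Kuga–Satake varieties, which lie in loci of very large codimension. We keep Pirola's observation that a ruled surface carries no holomorphic two-form. In place of specialization we use the fact that an isotropic tangent vector of the period domain annihilates half of the holomorphic one-forms of the Kuga–Satake variety.

In §1 we prove two results on one-forms that survive a first order deformation of a curve. In §2 we compute the infinitesimal variation of the Kuga–Satake Hodge structure. These are combined in §3, and Th.(0-1) is deduced in §4. In §5 we extend it to hyperkähler manifolds.

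## §1. Adjoint pairings for deformations of curves.

Throughout this section we fix a curve $C$ with canonical bundle $K$ and a class $\kappa\in H^1(C,T_C)$. Let

$$0\to\mathcal O_C\to E\to K\to0 \tag{1-1}$$

be the corresponding extension, so that $\wedge^2E=K$. By Serre duality we regard $\kappa$ as a linear form on $H^0(K^{2})$.

We also fix a finite dimensional vector space $M$ and subspaces

$$V_0\subset V\subset H^0(K)\otimes M,\qquad V_0'\subset V'\subset H^0(K)\otimes M^*.$$

We assume that $V_0$ and $V_0'$ are killed by the cup product with $\kappa$. We choose linear liftings $v\mapsto\tilde v$ of $V_0$ to $H^0(E)\otimes M$ and of $V'_0$ to $H^0(E)\otimes M^*$.

**Definition(1-1).** For $v\in V$ and $v'\in V'$, let $\langle v,v'\rangle\in H^0(K^2)$ be obtained by multiplying sections and contracting $M$ with $M^*$. The *adjoint pairing*

$$[\ ,\ ]:V_0\times V_0'\to H^0(K)$$

is obtained in the same way from the exterior product $\tilde v\wedge\tilde v'$.

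**Definition(1-2).** Let $\mathcal V\subset K\otimes M$ and $\mathcal V'\subset K\otimes M^*$ be the subsheaves generated by $V$ and $V'$. They are locally free of rank at most $\dim M$, and they need not be saturated. We call $(V_0,V_0')$ a *generating pair* if the following conditions hold.

(i) At the generic point of $C$, the space $V_0$ generates $\mathcal V$ and $V_0'$ generates $\mathcal V'$.

(ii) At each closed point of $C$, either $V_0$ generates $\mathcal V$ or $V_0'$ generates $\mathcal V'$.

The first theorem is a version for vector valued forms of the adjoint theorem of Collino and Pirola [CP] (see also [PZ]).

**Theorem(I).** *Assume that $(V_0,V_0')$ is a generating pair and that the adjoint pairing is identically zero. Then $\kappa(\langle v,v'\rangle)=0$ for all $v\in V$ and $v'\in V'$.*

*Proof.* Let $F=\mathbb C(C)$, and denote generic stalks by the subscript $F$. Choose a splitting $E_F=F\oplus K_F$ of (1-1).

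For $p\in C$ choose also a splitting over $\mathcal O_{C,p}$. It has the form $\alpha\mapsto(\theta_p\alpha,\alpha)$ for a rational vector field $\theta_p$, and we may take $\theta_p=0$ for almost all $p$. An element $(f,\alpha)\in E_F$ is regular at $p$ if and only if $\alpha$ and $f-\theta_p\alpha$ are regular at $p$. The collection $(\theta_p)$ represents $\kappa$ up to sign, so that

$$\kappa(Q)=\pm\sum_{p\in C}\operatorname{Res}_p(\theta_pQ)\qquad\text{for } Q\in H^0(K^2). \tag{1-2}$$

Write $\tilde v=(c(v),v)$ with $c(v)\in F\otimes M$, and likewise $\tilde v'=(c'(v'),v')$. The vanishing of the adjoint pairing says

$$\langle c(v),v'\rangle=\langle v,c'(v')\rangle\in K_F\qquad\text{for } v\in V_0,\ v'\in V_0'.$$

Denote this common value by $\beta(v,v')$, and extend it $F$-bilinearly to $(F\otimes V_0)\times(F\otimes V_0')$. The right hand side shows that $\beta$ vanishes on the kernel of $F\otimes V_0\to\mathcal V_F$. The left hand side shows that it vanishes on the kernel of $F\otimes V_0'\to\mathcal V'_F$. Both maps are surjective by Def.(1-2)(i). Hence $\beta$ descends to

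$$\beta:\mathcal V_F\times\mathcal V'_F\to K_F .$$

We claim that $\beta(v,v')-\theta_p\langle v,v'\rangle$ is regular at $p$ for all $v\in\mathcal V_p$ and $v'\in\mathcal V'_p$. By Def.(1-2)(ii) and symmetry we may assume that $V_0$ generates $\mathcal V_p$. By $\mathcal O_{C,p}$-linearity we may then assume $v\in V_0$. In this case the expression equals $\langle c(v)-\theta_pv,\,v'\rangle$, which is regular because $\tilde v$ is regular. This proves the claim.

For $v\in V$ and $v'\in V'$, the claim and (1-2) give

$$\kappa(\langle v,v'\rangle)=\pm\sum_{p}\operatorname{Res}_p\beta(v,v').$$

This is zero by the residue theorem. ∎

The second theorem bounds the size of a non-zero adjoint pairing. The dichotomy in its proof is familiar from the work on Xiao's conjecture (cf. [BGN]).

**Theorem(II).** *Assume $\dim M=1$ and $\dim V_0=\dim V_0'=d$. If the adjoint pairing is not identically zero, then its values span a space of dimension $h\ge d-1$.*

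*Proof.* We use Hopf's lemma: if $a,b\geq1$ and a bilinear map $\mathbb C^a\times\mathbb C^b\to\mathbb C^h$ has no zero divisors, then $h\ge a+b-1$. Indeed, the kernel of the induced linear map is disjoint from the Segre variety, which has dimension $a+b-2$.

If the adjoint pairing has no zero divisors, then $h\ge2d-1$. Otherwise there are non-zero $v$ and $v'$ such that $\tilde v$ and $\tilde v'$ are sections of the same line subbundle $L\subset E$. Let $U\subset V_0$ and $U'\subset V_0'$ consist of the elements whose liftings are sections of $L$. Their dimensions $k$ and $k'$ are positive. The pairing vanishes on $U\times U'$, and the induced pairings on

$$(V_0/U)\times U'\qquad\text{and}\qquad U\times(V_0'/U')$$

have no zero divisors, since they multiply sections of $E/L$ with sections of $L$.

If $k,k'<d$, we get $h\ge d-k+k'-1$ and $h\ge d-k'+k-1$. Adding these gives $h\ge d-1$. If $k=d$, then $k'<d$ because the pairing is non-zero, and the second pairing gives $h\ge d$. The case $k'=d$ is symmetric. ∎

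## §2. Infinitesimal variation of Kuga–Satake Hodge structures.

We fix a quadratic space $(T,q)$ over $\mathbb Q$ of signature $(2,n)$ with $n\ge4$. Let $D$ be a connected component of

$$\{[\omega]\in\mathbb P(T_{\mathbb C})\ |\ q(\omega)=0,\ q(\omega,\bar\omega)>0\}.$$

A point $x=[\omega]\in D$ defines a polarizable Hodge structure $T_x$ of weight two with $T_x^{2,0}=\mathbb C\omega$. We put $N=T_x^{1,1}=\{\omega,\bar\omega\}^\perp$. The form $q$ is non-degenerate on $N$, and $\dim N=n$.

Let $W$ be the even part of the Clifford algebra of $T$, defined by the relations $u^2=q(u)$. The commutators of elements of $T$ span a Lie algebra $\mathfrak s\subset W$. Its adjoint action on $T$ identifies it with $\mathfrak{so}(T)$, so $\mathfrak s_{\mathbb C}$ is simple. It acts on $W$ by left multiplication.

The space $W_{\mathbb C}$ is a direct sum of minimal left ideals. As $\mathfrak s_{\mathbb C}$-modules these are the spin module if $n$ is odd, and the two half-spin modules if $n$ is even. Each has dimension $4d$, where

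$$d=2^{\lfloor(n-3)/2\rfloor}.$$

**Definition(2-1).** For $x=[\omega]\in D$, normalize $\omega$ by $\omega\bar\omega+\bar\omega\omega=1$ and put

$$\delta_x=\tfrac12(\omega\bar\omega-\bar\omega\omega)\in\mathfrak s_{\mathbb C}.$$

The *Kuga–Satake Hodge structure* $W_x$ is given by

$$W_x^{1,0}=\omega\bar\omega W_{\mathbb C}=\{w\ |\ \omega w=0\},\qquad W_x^{0,1}=\bar\omega\omega W_{\mathbb C}=\{w\ |\ \bar\omega w=0\}.$$

For $\xi\in N$ we define

$$a_\xi:W_x^{1,0}\to W_x^{0,1},\quad w\mapsto\bar\omega\xi w,\qquad\qquad b_\xi:W_x^{0,1}\to W_x^{1,0},\quad w\mapsto\xi\omega w.$$

On both $T_x$ and $W_x$, the element $\delta_x$ acts on the part of type $(i,j)$ as $(i-j)/2$. Every left ideal $\Sigma\subset W_{\mathbb C}$ decomposes as $\Sigma^{1,0}\oplus\Sigma^{0,1}$ and is stable under $a_\xi$ and $b_\xi$.

We identify $\xi\in N$ with the tangent vector at $x$ of a curve $[\omega+t\xi+O(t^2)]$ in $D$. Differentiating the equation $\omega(t)w(t)=0$ and multiplying by $\bar\omega$ gives $\bar\omega\omega\,\dot w=-\bar\omega\xi w$. Hence

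$$\text{the derivative of } W^{1,0} \text{ in the direction } \xi \text{ is } -a_\xi. \tag{2-1}$$

**Lemma(2-1).** *Let $\Sigma\subset W_{\mathbb C}$ be a minimal left ideal and put $V=\Sigma^{1,0}$. For $\xi\in N$ let $V_\xi=\operatorname{Ker}(a_\xi|_V)$.*

1. *We have $\dim V=2d$, and $V_\xi=0$ if $q(\xi)\ne0$.*
2. *If $\xi\ne0$ and $q(\xi)=0$, then $V_\xi=b_\xi(\Sigma^{0,1})$ and $\dim V_\xi=d$.*
3. *For $0\ne\sigma\in V^*$, the subspace $I_\sigma=\{\xi\in N\ |\ \sigma\circ b_\xi=0 \text{ on } \Sigma^{0,1}\}$ has dimension at most $\lfloor n/2\rfloor$.*

*Proof.* We restrict all maps to $\Sigma$. Since $\xi$ anticommutes with $\omega$ and $\bar\omega$, we have

$$b_\xi a_\xi=q(\xi),\qquad a_\xi b_\xi=q(\xi). \tag{2-2}$$

This proves (1).

For (2), choose $\eta\in N$ with $\xi\eta+\eta\xi=1$. Polarizing (2-2) gives $b_\xi a_\eta+b_\eta a_\xi=1$. Together with $a_\xi b_\xi=0$ this shows $\operatorname{Ker}a_\xi=\operatorname{Im}b_\xi$. In particular the coranks of $a_\xi$ and $b_\xi$ add up to $2d$.

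The determinants of $a$ and $b$ are forms of degree $2d$ on $N$ whose product is $q^{2d}$. Since $q$ is irreducible, each is a constant multiple of $q^d$. So each vanishes to order exactly $d$ at $t=0$ on the line $\xi+t\eta$. The corank of a matrix is at most the order of vanishing of its determinant, so both coranks are at most $d$. Hence both equal $d$.

For (3), let $\xi\in I_\sigma$. Then $q(\xi)\sigma=\sigma b_\xi a_\xi=0$, so $I_\sigma$ is totally isotropic. ∎

The next result will provide generating pairs.

**Lemma(2-2).** *Let $V$ be as in Lem.(2-1). Let $C$ be a curve and let $V\otimes\mathcal O_C\to\mathcal V$ be a surjection onto a locally free sheaf of rank $r\le\lceil n/2\rceil-2$. Then $V_\xi$ generates $\mathcal V$ at every point of $C$, for a general isotropic $\xi\in N$.*

*Proof.* The dual of the fiber $\mathcal V(p)$ is a subspace of $V^*$. Let $\xi\neq0$ be isotropic. By Lem.(2-1)(2), the space $V_\xi$ fails to generate $\mathcal V$ at $p$ if and only if $\xi\in I_\sigma$ for some non-zero $\sigma\in\mathcal V(p)^*$.

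The pairs $(p,[\sigma])$ form a variety of dimension $r$. By Lem.(2-1)(3), the vectors $\xi$ for which generation fails somewhere lie in a constructible set of dimension at most

$$r+\lfloor n/2\rfloor\le n-2.$$

The isotropic cone in $N$ is irreducible of dimension $n-1$. ∎

**Definition(2-2).** We call $x\in D$ *Hodge generic* if $\delta_x$ lies in no proper subspace of $\mathfrak s_{\mathbb C}$ defined over $\mathbb Q$.

**Lemma(2-3).** *For any non-empty open set $U\subset D$, the elements $\delta_y$ with $y\in U$ span $\mathfrak s_{\mathbb C}$. The points that are not Hodge generic form a set of measure zero.*

*Proof.* The map $y\mapsto\delta_y$ is real analytic, so the span over $U$ equals the span over $D$. The latter is stable under the identity component of $SO(T_{\mathbb R})$. It is therefore a non-zero ideal, and so equals $\mathfrak s_{\mathbb C}$. Consequently each of the countably many proper rational subspaces contains $\delta_y$ only for $y$ in a proper real analytic subset. ∎

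## §3. Curves on Kuga–Satake varieties.

We keep the notation of §2. Let a finite group $G$ act on a curve $C$, and let $\phi:W_x\to H^1(C,\mathbb Q)$ be a morphism of Hodge structures. We say that $\phi$ *meets* an irreducible complex representation $M$ of $G$ if $\phi(W_{\mathbb C})$ has non-zero projection to the $M^*$-isotypic part of $H^1(C,\mathbb C)$. A non-zero $\phi$ meets at least one $M$.

**Theorem(3-1).** *There is a set $D_0\subset D$ of measure zero with the following property. Let $x\notin D_0$, let $C,G,\phi$ be as above, and assume that $\phi$ meets $M$. Let $h$ be the genus of $C/G$.*

1. *If $\dim M=1$, then $h\ge\max\{1,d-1\}$.*
2. *If $\dim M\le\lceil n/2\rceil-2$, then $h\ge1$.*

The set $D_0$ is given by the following lemma.

**Lemma(3-1).** *There is a set $D_0\subset D$ of measure zero such that, for $x\notin D_0$, every triple $(C,G,\phi)$ extends over a contractible neighborhood $U$ of $x$. That is, there is a holomorphic family $(C_y)_{y\in U}$ of curves with $G$-action, with $C_x=C$, such that the constant map*

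$$\phi:W_y\to H^1(C_y,\mathbb Q)=H^1(C,\mathbb Q)$$

*is a morphism of Hodge structures for all $y\in U$.*

*Proof.* All curves with an action of a finite group occur in countably many algebraic families over smooth bases. Cover these bases by countably many contractible open sets $\Delta$. Over each $\Delta$ the groups $H^1(C_t,\mathbb Q)$ are identified with one rational vector space $H$. For each of the countably many linear maps $\phi:W\to H$, the set

$$\{(y,t)\in D\times\Delta\ |\ \phi(W_y^{1,0})\subset H^{1,0}(C_t)\}$$

is analytic. Hence it is a countable union of complex manifolds.

Let $D_0$ be the union of the sets of critical values of the projections of all these manifolds to $D$. It has measure zero by Sard's theorem. If $x\notin D_0$, a triple $(C,G,\phi)$ gives a point over $x$ on one of the manifolds, and the projection is a submersion there. A local holomorphic section through this point gives the family. ∎

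*Proof of Th.(3-1).* We extend $(C,G,\phi)$ over $U$ by Lem.(3-1) and proceed in four steps.

*Step 1. The spaces $V$ and $V'$.* Since $\phi$ meets $M$, there is $m\in M$ such that

$$\psi:W_{\mathbb C}\to(H^1(C,\mathbb C)\otimes M)^G,\qquad w\mapsto\sum_{g\in G}g\phi(w)\otimes gm$$

is non-zero. Choose a minimal left ideal $\Sigma$ with $\psi(\Sigma)\ne0$. The map $\psi$ preserves the Hodge decompositions at every $y\in U$, so its kernel is stable under all the $\delta_y$. By Lem.(2-3) the kernel is stable under $\mathfrak s_{\mathbb C}$. Hence $\psi$ is injective on $\Sigma$, and we identify $\Sigma$ with its image.

A $G$-invariant Hermitian metric on $M$ identifies $\overline M$ with $M^*$. Complex conjugation then embeds the minimal left ideal $\overline\Sigma$ into $(H^1(C,\mathbb C)\otimes M^*)^G$, again compatibly with the Hodge decompositions over $U$. Taking the parts of type $(1,0)$ at $x$, we get

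$$V=\Sigma^{1,0}\subset(H^0(K)\otimes M)^G,\qquad V'=(\overline\Sigma)^{1,0}\subset(H^0(K)\otimes M^*)^G.$$

Lem.(2-1) and Lem.(2-2) apply to both spaces. Note that $V'$ is the complex conjugate of $\Sigma^{0,1}$.

*Step 2. The Kodaira–Spencer classes.* For $\xi\in N$ let $\kappa_\xi\in H^1(C,T_C)$ be the Kodaira–Spencer class of the family in the direction $\xi$. By Griffiths' theorem [V1, Ch.10], the derivative of $H^{1,0}(C_y)$ is the cup product with $\kappa_\xi$. So (2-1) gives

$$\kappa_\xi\cup v=\pm a_\xi(v)\qquad\text{for } v\in V \text{ and for } v\in V'. \tag{3-1}$$

Consider the bilinear form

$$\gamma_\xi(v,v')=\kappa_\xi(\langle v,v'\rangle)\qquad\text{on } V\times V'.$$

Up to a non-zero constant it equals $\int_C\langle a_\xi(v)\wedge v'\rangle$. If $a_\xi(v)\ne0$, this integral is non-zero for $v'=\overline{a_\xi(v)}$, by the positivity of the Hodge metric. Hence the left kernel of $\gamma_\xi$ is $V_\xi$. In the same way its right kernel is $V'_\xi$. In particular, by Lem.(2-1),

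$$\gamma_\xi\ne0\qquad\text{for }\xi\ne0. \tag{3-2}$$

*Step 3. Choice of $\xi$.* We claim that, under either assumption of the theorem, there is an isotropic $\xi\ne0$ such that $(V_\xi,V'_\xi)$ is a generating pair.

If $\dim M\le\lceil n/2\rceil-2$, this follows from Lem.(2-2), applied to $\mathcal V$ and to $\mathcal V'$. This includes the case $\dim M=1$ when $n\ge5$.

It remains to treat $n=4$ and $\dim M=1$. Then $\dim V=\dim V'=2$, and $\mathcal V,\mathcal V'$ are line bundles generated by $V,V'$. Take $0\ne v\in V$. Then take $v'\in V'$ which is non-zero and, as a section of $\mathcal V'$, vanishes at none of the finitely many zeros of the section $v$ of $\mathcal V$. Thus $(\mathbb Cv,\mathbb Cv')$ is a generating pair.

By (3-2), the map $\xi\mapsto\gamma_\xi$ is an isomorphism between the four dimensional spaces $N$ and $(V\otimes V')^*$. So some $\gamma_\xi$ has left kernel $\mathbb Cv$ and right kernel $\mathbb Cv'$. By Step 2 we have $(V_\xi,V'_\xi)=(\mathbb Cv,\mathbb Cv')$, and $\xi$ is isotropic by Lem.(2-1)(1).

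*Step 4. Conclusion.* Restrict the family to a disk through $x$ tangent to $\xi$. Let $E$ be the restriction to $C$ of the cotangent bundle of the total space. It is the extension (1-1) attached to $\kappa_\xi$. The group $G$ acts on it, and acts trivially on the generator of the conormal bundle $\mathcal O_C$.

By (3-1), the spaces $V_0=V_\xi$ and $V_0'=V'_\xi$ lift to $H^0(E)\otimes M$ and $H^0(E)\otimes M^*$. Averaging over $G$, we choose linear liftings by invariant sections. The adjoint pairing then takes its values in $H^0(K)^G$, which has dimension $h$.

By Step 3, (3-2) and Th.(I), the adjoint pairing is not identically zero. Hence $h\ge1$. If $\dim M=1$, then Lem.(2-1)(2) and Th.(II) give also $h\ge d-1$. ∎

**Corollary(3-2).** *Let $x\notin D_0$, and let $C$ be a curve with a non-zero morphism of Hodge structures $\phi:W_x\to H^1(C,\mathbb Q)$. Then the assertions (1), (2) and (3) of Th.(0-1) hold for $C$ and every finite group $G\subset\operatorname{Aut}(C)$.*

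*Proof.* For (1) and (2), apply Th.(3-1) to a representation that $\phi$ meets.

For (3), let $C\to\mathbb P^1$ have degree $k$. Let $\widetilde C\to\mathbb P^1$ be its Galois closure, with group $\Gamma$, and write $C=\widetilde C/\Gamma_1$. The composite $\tilde\phi:W_x\to H^1(\widetilde C,\mathbb Q)$ is non-zero and takes its values in the $\Gamma_1$-invariants. Hence it meets an irreducible representation $M$ of $\Gamma$ whose dual has a non-zero $\Gamma_1$-invariant vector.

By Frobenius reciprocity, $M^*$ is a constituent of the permutation representation of dimension $k$. It is not the trivial one, since $H^1(\mathbb P^1)=0$. Thus $\dim M\le k-1$. On the other hand Th.(3-1)(2) gives $\dim M\ge\lceil n/2\rceil-1$. ∎

## §4. Domination of K3 surfaces.

In this section we prove Th.(0-1). We need the universal property of the Kuga–Satake construction. It is due to van Geemen and Voisin [GV], and the argument goes back to Deligne [D1]. We include a proof of the form that we use.

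**Lemma(4-1).** *Let $x\in D$ be Hodge generic. Let $H$ and $H'$ be polarizable rational Hodge structures of type $\{(1,0),(0,1)\}$. If there is a non-zero morphism of Hodge structures $T_x\to H\otimes H'$, then there is a non-zero morphism of Hodge structures $W_x\to H$.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of the Hodge group of $T_x\oplus H\oplus H'$. It is reductive, since the Hodge structures are polarizable [D2, §3]. The given morphism is $\mathfrak g$-equivariant. The operator $\delta$ that acts as $(i-j)/2$ in type $(i,j)$ lies in $\mathfrak g_{\mathbb C}$.

Since $x$ is Hodge generic, $\mathfrak g$ surjects onto $\mathfrak{so}(T)=\mathfrak s$. Hence $\mathfrak g=\mathfrak s\oplus\mathfrak k$ as a sum of ideals over $\mathbb Q$, where $\mathfrak k$ acts trivially on $T$. Correspondingly $\delta=\delta_x+\delta'$, and both terms act semisimply.

Let $R\otimes R'$ be an irreducible constituent of $H_{\mathbb C}$ or $H'_{\mathbb C}$, where $R$ is a non-trivial $\mathfrak s_{\mathbb C}$-module and $R'$ is a $\mathfrak k_{\mathbb C}$-module. The element $\delta_x$ is conjugate to $-\delta_x$ under $SO(T_{\mathbb C})$. So its eigenvalues on $R$ are symmetric about zero, and they are not all zero. The only eigenvalues of $\delta$ are $\pm\frac12$. It follows that $\delta'$ vanishes on $R'$ and that $\delta_x$ has the eigenvalues $\pm\frac12$ on $R$.

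In the standard coordinates on weights, the eigenvalue of $\delta_x$ is the first coordinate. The Weyl group permutes the coordinates transitively, so all coordinates of all weights of $R$ are $\pm\frac12$. Therefore $R$ is a spin or half-spin module, and it occurs in $W_{\mathbb C}$.

In particular $\delta_x$ does not have the eigenvalue $1$ on $H'_{\mathbb C}$. The map $T\to H\otimes H'$ is injective, because $T$ is an irreducible $\mathfrak s$-module, and $\delta_x$ has the eigenvalue $1$ on $T_{\mathbb C}$. Hence $\mathfrak s$ acts non-trivially on $H$.

Put $H_1=\mathfrak s\cdot H\neq0$. We have shown that $\delta$ acts on $H_{1,\mathbb C}$ as $\delta_x$, and that $\operatorname{Hom}_{\mathfrak s}(W,H_1)\otimes\mathbb C\ne0$. Any element of $\operatorname{Hom}_{\mathfrak s}(W,H_1)$ commutes with $\delta_x$, so it is a morphism of Hodge structures. ∎

*Proof of Th.(0-1).* Let $A\subset B$ be the set of points $b$ such that $X_b$ is swept out by a curve violating one of the three assertions. We show first that $A$ has measure zero.

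Work on a small contractible open set of $B$. There we identify the groups $H^2(X_b,\mathbb Q)$, and we let $T$ be the orthogonal complement of the Néron–Severi group of a very general fiber. It has signature $(2,n)$, and the period map $b\mapsto x(b)$ takes its values in the domain $D$ of §2. By assumption this map is a submersion outside a proper analytic subset. Hence, for $b$ outside a set of measure zero, the point $x=x(b)$ is Hodge generic and does not lie in $D_0$.

Fix such a point $b$, and let $f:C\times Y\dashrightarrow X_b$ be dominant and non-constant on the general $C\times\{y\}$. The graph of $f$ and the Künneth projection give a morphism of Hodge structures

$$T_x\subset H^2(X_b,\mathbb Q)\to H^2(C\times Y,\mathbb Q)\to H^1(C,\mathbb Q)\otimes H^1(Y,\mathbb Q). \tag{4-1}$$

We claim that it is non-zero. Let $\omega$ be the symplectic form of $X_b$. If (4-1) kills $\omega$, then $f^*\omega$ is the pullback of a two-form on $Y$. So, for a vector $u$ tangent to the factor $C$ at a general point, $df(u)$ is $\omega$-orthogonal to the image of $df$. That image is the whole tangent space, and $\omega$ is non-degenerate. Hence $df(u)=0$, contrary to the assumption on $f$.

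By Lem.(4-1) there is a non-zero morphism $W_x\to H^1(C,\mathbb Q)$. By Cor.(3-2), the curve $C$ satisfies all three assertions. Thus $b\notin A$, and $A$ has measure zero.

Finally, $A$ is a countable union of constructible sets. Indeed, the curves violating one of the assertions are the members of countably many algebraic families $\mathcal C\to P$. For each family, the scheme over $P\times B$ that parametrizes non-constant morphisms $C_t\to X_b$ is a countable union of schemes $\mathcal H$ of finite type. The curve $C_t$ sweeps out $X_b$ if and only if the evaluation map

$$C_t\times\mathcal H_{(t,b)}\to X_b$$

is dominant for some $\mathcal H$. For each $\mathcal H$ this is a constructible condition on $(t,b)$, and $A$ is the union of the projections to $B$ of these constructible sets.

A constructible subset of $B$ of measure zero is not Zariski dense. We take for $Z$ the union of the Zariski closures of these projections. ∎

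## §5. Implication on hyperkähler manifolds.

The proof in §4 uses only two properties of a K3 surface: its holomorphic two-form is non-degenerate, and its period varies in an open subset of $D$. Polarized irreducible holomorphic symplectic manifolds have both properties.

**Theorem(5-1).** *Let $X$ be a very general member of a locally complete family of polarized irreducible holomorphic symplectic manifolds, and put $n=b_2(X)-3$. Assume $n\ge4$. Then the assertions (1), (2) and (3) of Th.(0-1) hold for every curve $C$ that sweeps out $X$ and every finite group $G\subset\operatorname{Aut}(C)$.*

*Proof.* Let $T\subset H^2(X,\mathbb Q)$ be the orthogonal complement of the polarization for the Beauville–Bogomolov form. By [B], it has signature $(2,n)$, and the period map identifies the local deformation space of the polarized manifold with an open subset of $D$. The proof of Th.(0-1) now applies without change. ∎

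For example, a very general polarized deformation of a Hilbert scheme of $m\ge2$ points on a K3 surface has $n=20$. It is not swept out by any fixed abelian cover of a curve of genus at most $254$, nor by any fixed curve of gonality at most $9$.

## References

[B] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. **18** (1983), 755–782.

[BGN] M. Á. Barja, V. González-Alonso and J. C. Naranjo, *Xiao's conjecture for general fibred surfaces*, J. Reine Angew. Math. **739** (2018), 297–308.

[CG] X. Chen and F. Gounelas, *Isotrivial smooth curves on surfaces*, arXiv:2607.19256.

[CP] A. Collino and G. P. Pirola, *The Griffiths infinitesimal invariant for a curve in its Jacobian*, Duke Math. J. **78** (1995), 59–88.

[D1] P. Deligne, *La conjecture de Weil pour les surfaces K3*, Invent. Math. **15** (1972), 206–226.

[D2] P. Deligne, *Hodge cycles on abelian varieties*, in: Lecture Notes in Math. **900**, Springer, 1982, 9–100.

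[GV] B. van Geemen and C. Voisin, *On a conjecture of Matsushita*, Int. Math. Res. Not. (2016), 3111–3123.

[KS] M. Kuga and I. Satake, *Abelian varieties attached to polarized K3-surfaces*, Math. Ann. **169** (1967), 239–242.

[M] O. Martin, *On a conjecture of Voisin on the gonality of very general abelian varieties*, Adv. Math. **369** (2020); arXiv:1902.01311.

[O] OpenAI, *Algebraicity of Kuga–Satake correspondences for K3 surfaces*, preprint, October 2026, github.com/openai/math.

[Pa] K. Paranjape, *Abelian varieties associated to certain K3 surfaces*, Compositio Math. **68** (1988), 11–22.

[Pi] G. P. Pirola, *Curves on generic Kummer varieties*, Duke Math. J. **59** (1989), 701–708.

[PZ] G. P. Pirola and F. Zucconi, *Variations of the Albanese morphisms*, J. Algebraic Geom. **12** (2003), 535–572.

[Sch] C. Schoen, *Varieties dominated by product varieties*, Internat. J. Math. **7** (1996), 541–571.

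[SK] T. Shioda and T. Katsura, *On Fermat varieties*, Tôhoku Math. J. **31** (1979), 97–115.

[U] D. Ulmer, *CRM lectures on curves and Jacobians over function fields*, arXiv:1203.5573.

[V1] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.

[V2] C. Voisin, *Chow rings and gonality of general abelian varieties*, Ann. H. Lebesgue **1** (2018), 313–332.
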